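\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{algo}[definition]{Algorithm}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\nsle}{\not\sqsubseteq}
\newcommand{\Bool}{\mathbf{2}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\upp}{up}

\title{Single-Chain Progress Measures and\\ the Cost of Evaluating Nested Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

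\begin{abstract}
Hasuo, Shimizu and C\^{\i}rstea characterized nested least and greatest fixed points by \emph{progress measures} whose counters are bounded by the height of the lattice. We show that the height also gives a polynomial bound on how often the defining function must be evaluated. For $d$ nested fixed points over any lattice of height $h$, finite or infinite, $O(h^3+h^2\log d)$ evaluations determine the solution and an optimal progress measure. Earlier bounds were quasi-polynomial, or polynomial only in the number of irreducible elements, which can be exponential in $h$ or infinite. For distributive lattices, and for products of lattices of bounded height, $O(h^2\log(hd))$ evaluations suffice. This matches the lower bound of Parys up to logarithmic factors. The proof combines a Helly-type property of progress measures with multiplicative weights.

This algorithm saves evaluations but takes exponential time. A second one, built on the recent polynomial-time algorithm for $\ell_\infty$-contractions, runs in polynomial time on products of lattices of bounded height. Both apply to coalgebraic model checking.
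\end{abstract}

\section{Introduction}

\subsection{Backgrounds}

\paragraph{Progress Measures for Nested Fixed Points}
A specification that mixes safety and liveness denotes a nested fixed point
\[
\eta_d x_d.\;\cdots\;\eta_1x_1.\;f(x_1,\dots,x_d),\qquad \eta_p\in\{\mu,\nu\},
\]
of a monotone function $f$ on a lattice $L$. Hasuo, Shimizu and C\^{\i}rstea~\cite{HSC} carried Jurdzi\'nski's progress measures~\cite{Jur00} from parity games to this setting. Their main theorem~\cite[Thm.~2.13]{HSC} says that progress measures certify lower bounds for the solution, and that the solution itself has such a certificate. The certificate has one counter for each $\mu$, and no counter needs to exceed the height of $L$. They derived a model-checking algorithm for coalgebraic $\mu$-calculi that is exponential in the number of $\mu$'s~\cite[Thm.~4.13]{HSC}. Baldan et al.~\cite{BKMP} later recast the theory in terms of games.

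\paragraph{Counting Evaluations}
When $f$ is arbitrary, the basic measure of cost is the number of times it is evaluated. Careful iteration uses roughly $h^{d/2}$ evaluations on a lattice of height $h$~\cite{Long,Seidl}. After the quasi-polynomial algorithm for parity games~\cite{Calude}, Hausmann and Schr\"oder~\cite{HS} obtained a bound that is quasi-polynomial in the size of a basis of $L$. For the powerset of an $n$-element set, Arnold, Niwi\'nski and Parys~\cite{ANP} obtained $n^{\log(d/\log n)+O(1)}$; see also~\cite{JMT}. These algorithms traverse universal trees, so they cannot be polynomial~\cite{CDF,ANP}. For unrestricted algorithms on the powerset lattice, Parys~\cite{Parys} proved that $\Omega(n^2/\log n)$ evaluations are necessary, already for one $\mu$ and one $\nu$.

\paragraph{Contraction Maps}
Chen, Li and Yannakakis~\cite{CLY} find an $\varepsilon$-fixed point of an $\ell_\infty$-contraction in dimension $n$ with $O(n\log(1/\varepsilon))$ queries. In 2026 OpenAI gave a polynomial-time algorithm for the same problem (see Fearnley's exposition~\cite{Fearnley}), and hence for parity games (see also~\cite{Comin}).

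Discounting turns a nested fixed point over a powerset into such a contraction, so both results carry over. We have not seen this written out and include it in \S\ref{sec:time}. By our count, going through~\cite{CLY} takes about $n^2d\log n$ evaluations. This route needs coordinates, however. For a general lattice its dimension is the number of irreducible elements, and that number is not bounded in terms of the height.

\subsection{Contributions}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
setting & earlier upper bounds & this paper & lower bounds\\\hline\hline
any lattice of height $h$ & quasi-polynomial at best & $O(h^3+h^2\log d)$ & $\Omega(h^2)$, $\Omega(\log d)$\\\hline
distributive, height $h$ & about $h^2d\log h$ & $O(h^2\log(hd))$ & $\Omega(h^2/\log h)$ \cite{Parys}\\\hline
$h$ Boolean equations, & about $h^3\log h$ & $O(h^2\log h)$ & $\Omega(h^2)$\\
evaluated one at a time & & &
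\end{tabular}
\caption{Worst-case numbers of evaluations, for $d\ge2$. Entries marked ``about'' are our estimates for the route through~\cite{CLY}. Lower bounds without a citation are proved in Thm.~\ref{thm:lower}.}
\label{tab}
\end{table}

\paragraph{One Chain in Place of Many Counters}
In every complete lattice, an optimal progress measure can be laid out along a single strictly ascending chain (Thm.~\ref{thm:measure}). In height $h$ it then has at most $h$ entries, whatever the number of fixed points. It follows that the solution is always forced by $h$ facts about $f$ (Cor.~\ref{cor:helly}).

Small certificates of this kind are known for games~\cite{JL} and for finite lattices~\cite{ANP,HS}. The reuse of values across iterations goes back to~\cite{EL,Long,Seidl}. We need a version that does not refer to a basis.

\paragraph{Polynomially Many Evaluations}
Our main result is Thm.~\ref{thm:main}, summarized in Table~\ref{tab}. To our knowledge it is the first bound that is polynomial in the height alone. On powersets it reduces the dependence on $d$ to a logarithm. Together with~\cite{Parys}, it shows that the black-box complexity is $n^{2+o(1)}$ whenever there is an alternation and $d$ is polynomial in $n$.

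The plan of keeping a set of candidates and querying a balanced point is that of~\cite{CLY}. The weighting is the weighted majority method~\cite{LW}, and candidates are repaired by lifting as in~\cite{Jur00}. The new step is Lem.~\ref{lem:balanced}, which produces a balanced query in an arbitrary lattice of finite height. It uses Cor.~\ref{cor:helly} where~\cite{CLY} uses Brouwer's theorem.

\paragraph{Running Time and Coalgebraic Model Checking}
For products of lattices of bounded height we also give a polynomial-time algorithm (Thm.~\ref{thm:time}). For finite factors this is a routine consequence of OpenAI's algorithm. Our addition is that the factors may be infinite. We conclude that coalgebraic model checking is polynomial for every fixed lattice of truth values of finite height. For a fixed formula and $n$ states, $O(n^2\log n)$ one-step evaluations suffice at any alternation depth, and $\Omega(n^2)$ can be necessary (Cor.~\ref{cor:mc}).

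\subsection{Future Work}
Three questions remain open. First, for general lattices we do not determine the exponent of $h$, which lies between $2$ and $3$. Second, logarithmic gaps remain in the last two rows of Table~\ref{tab}. Third, we have no algorithm whose running time is polynomial in the height for every lattice, for instance for lattices of subspaces. The algorithm of Thm.~\ref{thm:main} takes exponential time, and that of Thm.~\ref{thm:time} makes many more evaluations.

\subsection{Notations}
Lattices are complete, with order $\sle$, joins $\bigsqcup$ and meets $\bigsqcap$. Tuples and functions are ordered pointwise, and $\pi_i$ is the $i$-th projection. The \emph{height} of a poset is the largest $r$ for which there is a chain $l_0\sqsubset\dots\sqsubset l_r$. Heights add under products. We write $\Bool$ for the two-element lattice and $\log$ for the binary logarithm.

\subsection{Organization of the Paper}
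Chain measures are introduced in \S\ref{sec:measures}. In \S\ref{sec:eval} we prove the main theorem and state the lower bounds. Running time is treated in \S\ref{sec:time} and model checking in \S\ref{sec:mc}. Proofs not given in the text are in Appendix~\ref{app}.

\section{Chain Measures for Nested Fixed Points}\label{sec:measures}

\subsection{Nested Fixed Points and Equational Systems}
Fix $d\ge1$ and $\eta_1,\dots,\eta_d\in\{\mu,\nu\}$.

\begin{definition}[solution]
For a monotone $f\colon L^d\to L$, define $\sem f_p\colon L^{d-p}\to L$ by
\[
\sem f_0:=f,\qquad \sem f_p(y):=\eta_p\bigl(\sem f_{p-1}(-,y)\bigr).
\]
The \emph{solution} of $f$ is $\sem f:=\sem f_d\in L$.
\end{definition}

Each $\sem f_p(y)$ is monotone in $y$ and in $f$. The next lemma is standard. Its first item shows that this format covers the equational systems of~\cite{HSC}.

\begin{lemma}[translations]\label{lem:translate}\leavevmode
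\begin{enumerate}
\item Let $u_i=_{\eta_i}g_i(u_1,\dots,u_d)$, for $1\le i\le d$, be a system of monotone equations with $u_i$ ranging over $L_i$, solved from left to right. Put $L=L_1\times\dots\times L_d$ and
$f(x_1,\dots,x_d)=\bigl(g_i(\pi_1x_1,\dots,\pi_dx_d)\bigr)_i$.
Then $\sem f$ is the solution of the system.
\item For monotone $f\colon L^d\to L$, $\iota\colon L\to L'$ and $\kappa\colon L'\to L$ we have
$\kappa\bigl(\sem{\iota\circ f\circ\kappa^d}\bigr)=\sem{\kappa\circ\iota\circ f}$.
Here $\kappa^d$ applies $\kappa$ to each of the $d$ arguments.
\end{enumerate}
\end{lemma}

\subsection{Chain Measures}

\begin{definition}[chain measure]\label{def:measure}
Let $\rho$ be an ordinal, viewed as the set of \emph{positions} $t<\rho$. A \emph{shape} on $\rho$ is a sequence $P_1,\dots,P_d$ of partitions of $\rho$ into intervals, called \emph{blocks}, in which $P_p$ refines $P_{p+1}$.

A \emph{lower chain measure} $c$ consists of a shape and an \emph{entry} $c_t\in L$ for each position. Its \emph{value} is $\val(c):=\bigsqcup_tc_t$. Its \emph{argument} at $t$ is $\arg_t(c):=(x_1,\dots,x_d)$, where
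\[
x_p:=\begin{cases}
\bigsqcup\{c_s\mid s\text{ precedes the $P_p$-block of }t\}&\text{if }\eta_p=\mu,\\
\bigsqcup\{c_s\mid s\text{ precedes or belongs to the $P_p$-block of }t\}&\text{if }\eta_p=\nu.
\end{cases}
\]
It is \emph{valid} for $f$ if $c_t\sle f(\arg_t(c))$ for every $t$.

An \emph{upper chain measure} is the order dual. Joins become meets, the two cases are interchanged, and validity reads $f(\arg_t(c))\sle c_t$.
\end{definition}

For both kinds, $\val(c)$ and $\arg_t(c)$ are monotone in the entries. For a lower measure, $\arg_t(c)$ increases with $t$.

\begin{example}
Consider $\nu x_2.\,\mu x_1.\,f(x_1,x_2)$. Let $P_1$ consist of singletons and $P_2$ of one block. Validity then says $c_t\sle f\bigl(\bigsqcup_{s<t}c_s,\val(c)\bigr)$. The value serves as an invariant and the position as a rank. In general, the blocks containing $t$ take the place of the prioritized ordinals of~\cite{HSC}.\footnote{Completeness of the measures in~\cite{HSC} needs the relaxed base case of their Def.~2.14. Under Conditions~1 and~2 of their Def.~2.12 one has $p_1(\alpha_1,\alpha_2)\sle p_1(0,\alpha_2+1)=\bot$ for the system $u_1=_\mu\top$, $u_2=_\mu u_1$, and this forces $p_2=\bot$. Nothing here depends on either definition.}
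\end{example}

\begin{theorem}[correctness of chain measures]\label{thm:measure}
Let $L$ be a complete lattice and $f\colon L^d\to L$ be monotone.
\begin{enumerate}
\item \textbf{(Soundness)} If a lower chain measure $c$ is valid for $f$, then $\val(c)\sle\sem f$.
\item \textbf{(Completeness)} Let sets $Z(x)\subseteq L$ be given that increase with $x\in L^d$ and satisfy $\bigsqcup Z(x)=f(x)$. Then there is a lower chain measure $c$ with $\val(c)=\sem f$ such that, for every $t$,
\[
c_t\in Z(\arg_t(c))\qquad\text{and}\qquad c_t\nsle\textstyle\bigsqcup_{s<t}c_s .
\]
In particular $c$ is valid, and it has at most $h$ positions if $L$ has height $h$.
\end{enumerate}
The dual statements hold for upper chain measures.
\end{theorem}

One may always take $Z(x)=\{z\mid z\sle f(x)\}$. Other choices control where the entries come from.

\subsection{Few Facts Suffice}
For any set $S\subseteq L^d\times L$, define monotone functions
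\[
\low_S(x):=\bigsqcup\{z\mid (x',z)\in S,\ x'\sle x\},\qquad
\upp_S(x):=\bigsqcap\{z\mid (x',z)\in S,\ x\sle x'\}.
\]

\begin{corollary}[Helly-type property]\label{cor:helly}
If $L$ has height $h$, then every $S\subseteq L^d\times L$ has a subset $S'$ with at most $h$ elements and $\sem{\low_{S'}}=\sem{\low_S}$. The same holds for $\upp$.
\end{corollary}

\begin{proof}
Apply completeness to $\low_S$, with $Z(x)=\{z\mid(x',z)\in S,\ x'\sle x\}$. Each of the at most $h$ entries $c_t$ comes from a pair $(x',c_t)\in S$ with $x'\sle\arg_t(c)$. Let $S'$ contain one such pair for each $t$. Then $c$ is valid for $\low_{S'}$, so
$\sem{\low_S}=\val(c)\sle\sem{\low_{S'}}\sle\sem{\low_S}$.
The statement for $\upp$ is dual.
\end{proof}

\section{Solving with Few Evaluations}\label{sec:eval}

From now on $L=L_1\times\dots\times L_m$, every factor has height between $1$ and $k$, and $h$ is the height of $L$. An \emph{evaluation} chooses an index $i$ and a point $x\in L^d$, and receives $\pi_if(x)$. For $m=1$ this is the model of~\cite{Parys,ANP}. For an equational system it means evaluating a single right-hand side. In this section only evaluations are counted.

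\begin{theorem}[main theorem]\label{thm:main}
There is a deterministic algorithm that, for every monotone $f\colon L^d\to L$, computes $\sem f$ and valid lower and upper chain measures of value $\sem f$, using at most
\begin{enumerate}
\item $6h^2\bigl(k+\log(m(d+1))\bigr)$ evaluations in general;
\item $6h^2\log\bigl(4b(d+1)\bigr)$ evaluations if $L$ has a finite number $b$ of join-irreducible elements.
\end{enumerate}
\end{theorem}

\begin{example}
With $m=1$ and $k=h$, the first item gives $O(h^3+h^2\log d)$ for every lattice of height $h$. This includes the subspaces of $\mathbb Q^h$. For a power of the flat lattice $\mathbb Z\cup\{\bot,\top\}$ we have $k=2$, and the bound is $O(h^2\log(hd))$. The second item gives the same bound for distributive lattices, where $b=h$, and for partition lattices, where $b=\binom{h+1}2$.
\end{example}

\subsection{Balanced Evaluations}
For $z\in L_i$, let $z^\bot\in L$ have $z$ in place $i$ and $\bot$ elsewhere. Define $z^\top$ in the same way with $\top$. An \emph{outcome} is any triple $(i,x,z)$ with $x\in L^d$ and $z\in L_i$. We read it as the assertion $\pi_if(x)=z$, which may be false. A set $O$ of outcomes defines monotone functions
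\[
f^-_O:=\low_{\{(x,z^\bot)\mid(i,x,z)\in O\}},\qquad
f^+_O:=\upp_{\{(x,z^\top)\mid(i,x,z)\in O\}}.
\]

\begin{definition}[hit, open pair]
An outcome $(i,x,z)$ \emph{hits}
\begin{itemize}
\item a lower measure $c$ at $t$ if $\arg_t(c)\sle x$ and $c_t\nsle z^\top$;
\item an upper measure $c'$ at $t$ if $x\sle\arg_t(c')$ and $z^\bot\nsle c'_t$.
\end{itemize}
It hits the pair $(c,c')$ if it hits $c$ or $c'$ at some position. The pair is \emph{open} if $\val(c)\nsle\val(c')$.
\end{definition}

By these definitions, $c$ is valid for $f^+_O$ exactly when no member of $O$ hits it. Likewise, $c'$ is valid for $f^-_O$ exactly when no member of $O$ hits it.

\begin{lemma}[balanced evaluation]\label{lem:balanced}
For every probability distribution on a finite set of open pairs there are $i$ and $x$ such that, for every $z\in L_i$, the outcome $(i,x,z)$ hits a random pair with probability at least $1/(2h)$.
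\end{lemma}

We call such an $(i,x)$ \emph{balanced}.

\begin{proof}
Suppose not. Then for each $(i,x)$ we can choose $z(i,x)\in L_i$ whose outcome hits with probability less than $1/(2h)$. Let $O$ be the set of all these outcomes. The choices need not be monotone in $x$, but for every $x$ we have
\[
f^+_O(x)\;\sle\;\bigl(z(1,x),\dots,z(m,x)\bigr)\;\sle\;f^-_O(x).
\]
Hence $\sem{f^+_O}\sle\sem{f^-_O}$. By Cor.~\ref{cor:helly} there are $O^+,O^-\subseteq O$, each of size at most $h$, with $\sem{f^+_{O^+}}=\sem{f^+_O}$ and $\sem{f^-_{O^-}}=\sem{f^-_O}$.

By the union bound, some open pair $(c,c')$ is hit by none of these at most $2h$ outcomes. Then $c$ is valid for $f^+_{O^+}$ and $c'$ is valid for $f^-_{O^-}$. Soundness gives
\[
\val(c)\sle\sem{f^+_{O^+}}=\sem{f^+_O}\sle\sem{f^-_O}=\sem{f^-_{O^-}}\sle\val(c').
\]
So the pair is not open, a contradiction.
\end{proof}

\subsection{The Algorithm}
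There may be infinitely many chain measures, so the algorithm cannot list them. It lists their shapes, with a little information about the entries, and learns the entries from the answers.

\begin{definition}[template]
A \emph{lower template} is a shape on $h$ positions together with sets $K_0,\dots,K_{h-1}\subseteq L$, each containing $\bot$ and closed under joins. It \emph{fits} $f$ if some valid lower measure $c$ of this shape has value $\sem f$ and $c_t\in K_t$ for all $t$. \emph{Upper templates} are dual.
\end{definition}

\begin{lemma}[catalogues]\label{lem:templates}
Let $(a,k')=(m,k)$, or let $(a,k')=(2b,1)$ if $L$ has $b<\infty$ join-irreducible elements. There is a list of at most $M:=a^h(d+1)^{h-1}$ lower templates, with all $K_t$ of height at most $k'$, such that every monotone $f$ is fitted by one of them. The same holds for upper templates.
\end{lemma}

\begin{proof}
A shape on $h$ positions is determined by the number of partitions that cut between each two neighboring positions. So there are $(d+1)^{h-1}$ shapes. A shorter measure can be padded to $h$ positions by appending entries $\bot$ as singleton blocks. Padding preserves validity and value.

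For $(m,k)$, let each $K_t$ be one of the $m$ sets $\{z^\bot\mid z\in L_i\}$. Completeness with $Z(x)=\{z^\bot\mid 1\le i\le m,\ z\in L_i,\ z\sle\pi_if(x)\}$ shows that some template fits.

For $(2b,1)$, take a measure given by completeness and replace $c_t$ by $\bigsqcup_{s\le t}c_s$. The arguments do not change. The measure stays valid because the arguments increase with $t$. Its entries now form a strictly ascending chain above $\bot$. We take $K_t=\{\bot,c_t\}$, so it remains to count chains.

Every upper cover of an element $l$ has the form $l\sqcup j$ with $j$ join-irreducible. So $L$ has at most $b^h$ maximal chains. Hence it has at most $(2b)^h$ chains avoiding $\bot$, and at most as many avoiding $\top$. The last count, with the dual constructions, gives the upper templates.
\end{proof}

\begin{algo}\label{alg}
Fix the two lists of Lem.~\ref{lem:templates}.
\begin{enumerate}
\item For each lower template, create a \emph{candidate}: the lower measure of that shape with entries $c_t=\max K_t$. Dually create the upper candidates. Give weight $1$ to every pair of a lower and an upper candidate.
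\item While some pair is open, do the following round.
\begin{enumerate}
\item Choose $(i,x)$ balanced for the normalized weights of the open pairs. Evaluate $z:=\pi_if(x)$ and determine all hits of $(i,x,z)$.
\item Halve the weight of every pair that is hit.
\item Wherever a lower candidate $c$ is hit at $t$, replace $c_t$ by the largest element of $K_t$ below $c_t\sqcap z^\top$. Update the upper candidates dually.
\end{enumerate}
\item Return the join of the values of the lower candidates.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
\emph{Correctness.} Take a lower template that fits $f$, let $c^*$ be a measure showing this, and let $c$ be the candidate of that template. We claim that $c^*_t\sle c_t$ for all $t$ throughout the run. This holds initially. If $c$ is hit at $t$ by $(i,x,z)$, then $\arg_t(c^*)\sle\arg_t(c)\sle x$, and so
\[
c^*_t\sle f(\arg_t(c^*))\sle f(x)\sle z^\top .
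\]
Since $c^*_t\in K_t$, the new entry is still above $c^*_t$. This proves the claim, and hence $\sem f\sle\val(c)$ at all times. Dually, some upper candidate $c'$ always has $\val(c')\sle\sem f$.

When no pair is open, the returned element $v$ lies below the value of every upper candidate. Therefore $\sem f\sle\val(c)\sle v\sle\val(c')\sle\sem f$.

\emph{Number of rounds.} Lower values only decrease and upper values only increase, so a pair never reopens. The open pairs have total weight at most $M^2$ at the start. By Lem.~\ref{lem:balanced}, each round multiplies this total by at most $1-1/(4h)$.

Each hit strictly moves an entry within a set of height at most $k'$. So a candidate is hit in at most $hk'$ rounds, and no weight falls below $2^{-2hk'}$. If a pair is still open after $q$ rounds, then
\[
2^{-2hk'}\le M^2e^{-q/(4h)},\qquad\text{that is,}\qquad q\le(8\ln2)\,h\,(hk'+\log M).
\]
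We have $\log M\le h\log(a(d+1))-1$ and $1<8\ln2<6$. So there are at most $6h^2\bigl(k'+\log(a(d+1))\bigr)$ rounds. The two choices of $(a,k')$ give the two bounds.

\emph{The measures.} Let $O$ be the set of outcomes observed. Then $f^-_O\sle f$, and $f_O^-$ gives the same answers as $f$ to the evaluations made. The algorithm therefore runs identically on $f^-_O$, so $\sem{f^-_O}=\sem f$. Applying completeness to the known function $f^-_O$ needs no further evaluation. It yields a lower measure of value $\sem f$ that is valid for $f$. Dually, $f^+_O$ yields an upper measure.
\end{proof}

\begin{remark}[effectiveness]
Step 2(a) is a finite search even when $L$ is infinite. Let $J$ be the finite set of joins of current entries of lower candidates. Rounding $x$ down into $J^d$ loses no hit, so it suffices to try $x\in J^d$. Rounding $z$ down into $\pi_i(J)$ creates no hit, so it suffices to test $z\in\pi_i(J)$. We take the first balanced $(i,x)$ in a fixed search order.
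\end{remark}

\subsection{Lower Bounds}
For powersets with $m=1$, Thm.~\ref{thm:main} exceeds the lower bound of~\cite{Parys} by a factor of $O(\log h\cdot\log(hd))$. We add three adversary arguments.

\begin{theorem}[lower bounds]\label{thm:lower}
Let $r\ge1$. In the worst case, a deterministic algorithm that computes $\sem f$ makes at least
\begin{enumerate}
\item $2r^2$ evaluations for a single $\mu$, if $L$ is the product of $8r$ factors $\Bool$;
\item $r^2$ evaluations for $\nu x_2.\,\mu x_1.\,f$, if $m=1$ and $L$ is the lattice of subspaces of $\mathbb F^{2r}$, where the field $\mathbb F$ has at least $2r^2+2$ elements;
\item $\log_4\lfloor d/2\rfloor$ evaluations for $d\ge2$ alternating fixed points with $\eta_1=\mu$, if $m=1$ and $L=\Bool^2$.
\end{enumerate}
\end{theorem}

The solution of a system of $\mu$-equations is its least simultaneous solution. So the first item also applies to systems of Boolean equations.

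\section{Solving in Polynomial Time}\label{sec:time}

We now count all steps. An evaluation, or a lattice operation or comparison in a factor, counts as one step. We use the following result.

\begin{theorem}[OpenAI; see {\cite[Thm.~4.1]{Fearnley}}]\label{thm:openai}
Let $G\colon[0,1]^n\to[0,1]^n$ be given by an oracle and satisfy $\|G(v)-G(v')\|_\infty\le\lambda\|v-v'\|_\infty$ with $\lambda<1$. A point $v$ with $\|G(v)-v\|_\infty\le\varepsilon$ can be found deterministically, with oracle calls and time polynomial in $n$ and the bit lengths of $\lambda$ and $\varepsilon$.
\end{theorem}

The usual discounting of parity games~\cite{ZP,Jur98} extends to black-box functions.

\begin{lemma}[powersets]\label{lem:powerset}
For $L=\Bool^n$, the solution $\sem f$ can be computed deterministically in $(nd+1)^{O(1)}$ steps.
\end{lemma}

By Lem.~\ref{lem:translate}.2, this covers any finite lattice whose $n$ join-irreducible elements are listed. Infinite factors have no such list. We build a finite substitute from the answers, and Cor.~\ref{cor:helly} keeps it small.

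\begin{theorem}[factors of bounded height]\label{thm:time}
The solution $\sem f$ can be computed deterministically in $(h+1)^{O(k)}d^{O(1)}$ steps, whatever the cardinalities of the factors.
\end{theorem}

\section{Coalgebraic Model Checking}\label{sec:mc}

Let $\varphi$ be a closed formula of the coalgebraic $\mu$-calculus of~\cite[\S3]{HSC}. Let the truth values form a lattice $\Omega$ of finite height $\ell\ge1$, and consider a coalgebra whose state space $X$ has $n$ elements.

By~\cite[Prop.~3.10]{HSC}, the denotation of $\varphi$ is the last component of the solution of a system of $|\varphi|$ equations over $\Omega^X$. Here $|\varphi|$ is the number of nodes in the syntax tree of $\varphi$. Each right-hand side is a variable, or one connective or modality applied to variables. A \emph{one-step evaluation} computes one right-hand side at one state, under a given valuation of the variables.

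\begin{corollary}[model checking]\label{cor:mc}
Put $N=|\varphi|\,n$.
\begin{enumerate}
\item The denotation of $\varphi$ can be computed with $6N^2\ell^2\bigl(\ell+\log(N(|\varphi|+1))\bigr)$ one-step evaluations.
\item It can be computed in $(N\ell+1)^{O(\ell)}$ steps, counting one-step evaluations and operations in $\Omega$ as steps.
\item For $\Omega=\Bool$ and $\varphi=\mu u.\,\Box u$ over monotone neighborhood frames, $2\lfloor n/8\rfloor^2$ one-step evaluations are necessary.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lem.~\ref{lem:translate}.1 and view $L=(\Omega^X)^{|\varphi|}$ as a product of $N$ copies of $\Omega$. Then $d=|\varphi|$, $m=N$, $k=\ell$ and $h=N\ell$, and an evaluation is a one-step evaluation. The first two items follow from Thms.~\ref{thm:main} and~\ref{thm:time}.

For the third, every monotone $f\colon\Bool^X\to\Bool^X$ interprets $\Box$ in the frame $v\mapsto\{Y\mid v\in f(Y)\}$. Now apply Thm.~\ref{thm:lower}.1, giving any surplus states no neighborhoods.
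\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lem.~\ref{lem:translate}}
For monotone maps $G$ and $\pi$ in opposite directions, and $\eta\in\{\mu,\nu\}$, we have
\begin{equation}\label{eq:roll}
\eta(G\circ\pi)=G\bigl(\eta(\pi\circ G)\bigr).
\end{equation}
Indeed, $G$ and $\pi$ restrict to mutually inverse monotone bijections between the two sets of fixed points.

\emph{Item 1.} Solving from left to right~\cite[Def.~2.7]{HSC} means the following. Let $s_0$ be the identity of $L$. For $l=(l_{p+1},\dots,l_d)$ put $s_p(l):=s_{p-1}(l^*,l)$, where $l^*:=\eta_p\bigl(g_p\circ s_{p-1}(-,l)\bigr)$. The solution is $s_d\in L$.

Write $g=(g_1,\dots,g_d)$. We claim that
\[
\sem f_p(y_{p+1},\dots,y_d)=g\bigl(s_p(\pi_{p+1}y_{p+1},\dots,\pi_dy_d)\bigr).
\]
For $p=0$ this is the definition of $f$. The step is~\eqref{eq:roll} with $G=g\circ s_{p-1}(-,l)$ and $\pi=\pi_p$. By induction, $s_p(l)$ satisfies the first $p$ equations. Hence $\sem f=g(s_d)=s_d$.

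\emph{Item 2.} Put $\bar f=\kappa\circ\iota\circ f$, $H_0=\iota\circ f$ and $H_p(y)=H_{p-1}(\sem{\bar f}_p(y),y)$. By induction, $\kappa\circ H_p=\sem{\bar f}_p$. A second induction, using~\eqref{eq:roll} with $G=H_{p-1}(-,y)$ and $\pi=\kappa$, gives $\sem{\iota\circ f\circ\kappa^d}_p=H_p\circ\kappa^{d-p}$. Take $p=d$. \qed

\subsection{Proof of Thm.~\ref{thm:measure}}
\emph{Soundness.} Write $x^t_p$ for the $p$-th component of $\arg_t(c)$, and $x^t_{>p}$ for the tuple of later components. We show by induction on $p$ that
\begin{equation}\label{eq:sound}
c_t\sle\sem f_p(x^t_{>p})\qquad\text{for every }t.
\end{equation}
The case $p=0$ is validity, and the case $p=d$ is the theorem. Let $p\ge1$ and put $E:=\sem f_p(x^t_{>p})$.

Suppose $\eta_p=\nu$. Let $s$ precede or belong to the $P_p$-block of $t$. Then $x^s_q\sle x^t_q$ for all $q\ge p$, since either $s\le t$, or $s$ and $t$ share their $P_q$-block. By~\eqref{eq:sound} for $p-1$ we get $c_s\sle\sem f_{p-1}(x^t_p,x^t_{>p})$. The join of these $c_s$ is $x^t_p$. So $x^t_p$ is a postfixed point of $\sem f_{p-1}(-,x^t_{>p})$, and $c_t\sle x^t_p\sle E$.

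Suppose $\eta_p=\mu$, and use transfinite induction on $t$. If $s$ precedes the $P_p$-block of $t$, then $c_s\sle\sem f_p(x^s_{>p})\sle E$. Hence $x^t_p\sle E$, and
\[
c_t\sle\sem f_{p-1}(x^t_p,x^t_{>p})\sle\sem f_{p-1}(E,x^t_{>p})=E .
\]

\emph{Completeness.} Let $0\le p\le d$, $A\in L$ and $y\in L^{d-p}$. A \emph{segment for $(p,A,y)$} is a possibly empty well-ordered sequence of entries $c_t$, with nested interval partitions $P_1,\dots,P_p$, such that:
\begin{enumerate}
\item[(i)] $c_t\nsle A\sqcup\bigsqcup_{s<t}c_s$ for every $t$;
\item[(ii)] $A\sqcup\bigsqcup_tc_t=A\sqcup\sem f_p(y)$;
\item[(iii)] $c_t\in Z(x_1,\dots,x_p,y)$ for every $t$, where $x_q$ is the join of $A$ with the element prescribed in Def.~\ref{def:measure}.
\end{enumerate}
A segment with $p=d$ and $A=\bot$ is the required measure. We construct segments by induction on $p$.

For $p=0$, keep appending an element of $Z(y)$ that is not below the join of $A$ and the earlier entries, until there is none.

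Let $\eta_p=\nu$ and $E=\sem f_p(y)$. Take a segment for $(p-1,A,(E,y))$, and let $P_p$ have a single block. Conditions (i) and (ii) hold because $\sem f_{p-1}(E,y)=E$. Condition (iii) holds because $x_p=A\sqcup E\sqsupseteq E$ and $Z$ is increasing.

Let $\eta_p=\mu$. Put $E_0=\bot$ and $E_{j+1}=\sem f_{p-1}(E_j,y)$, and take joins at limit ordinals. This chain increases and reaches $\sem f_p(y)$ at some ordinal. For each smaller $j$, take a segment $\sigma_j$ for $(p-1,A\sqcup E_j,(E_j,y))$. Concatenate the $\sigma_j$, keep their blocks, and let the nonempty $\sigma_j$ be the blocks of $P_p$.

By induction on $j$, the join of $A$ with all entries before $\sigma_j$ is $A\sqcup E_j$. This gives (i) and (ii). It also shows that, at a position of $\sigma_j$, the elements $x_1,\dots,x_{p-1}$ are unchanged by the concatenation, while $x_p=A\sqcup E_j\sqsupseteq E_j$. Hence (iii) holds.

Reversing the order of $L$ and interchanging $\mu$ and $\nu$ leaves $\sem f$ unchanged. This gives the dual statements. \qed

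\subsection{Proof of Thm.~\ref{thm:lower}}
In each case we answer the algorithm's evaluations. If it stops too early, we exhibit two functions that agree with all answers and have different solutions.

\emph{Item 1.} Identify $L$ with the subsets of $\{1,\dots,8r\}$. Given distinct indices $v_1,\dots,v_r$, let $v\in f(Y)$ if $|Y|>r$, or if $v=v_i$ and $\{v_1,\dots,v_{i-1}\}\subseteq Y$ for some $i$. This $f$ is monotone and $\mu f=\{v_1,\dots,v_r\}$.

The adversary commits to $v_1,v_2,\dots$ one at a time. A query ``is $v\in f(Y)$?'' is answered by the definition if $|Y|>r$ or $v$ is committed. Otherwise it is answered ``no'', and it is called \emph{pending} for as long as $Y$ contains all committed indices. An index is \emph{free} if it is neither committed nor the subject $v$ of a pending query. Only free indices are committed. So if the subject of a ``no'' is committed later, an earlier committed index lies outside $Y$, and the answer remains correct.

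The adversary commits whenever $4r$ queries are pending. While fewer than $r$ indices are committed, more than $3r$ indices are free, and each pending $Y$ contains at most $r$ of them. By averaging, some free index lies in at most $2r$ of the pending sets. The adversary commits to that index. Thus each commitment takes at least $2r$ new queries.

After fewer than $2r^2$ queries, fewer than $r$ indices are committed. Complete the sequence with free indices. There are at least two choices for $v_r$, and they give different solutions.

\emph{Item 2.} For an $r\times r$ matrix $\gamma$ over $\mathbb F$, and $v\in\mathbb F^{2r}$, put $\phi_j(v):=v_j-\sum_{t=1}^r\gamma_{j,t}v_{r+t}$. For $0\le j,t\le r$ define
\[
W_j:=\{v\mid\phi_1(v)=\dots=\phi_j(v)=0\},\qquad
V_t:=\{v\mid v_{r+t+1}=\dots=v_{2r}=0\}.
\]
For a subspace $y$, let $j(y)$ be the largest $j$ with $y\subseteq W_j$, and let $t(y)$ be the least $t$ with $y\subseteq V_t$. Define
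\[
f(y,x):=\begin{cases}
\{0\}&\text{if }x\subseteq V_{r-1},\\
V_{\min(t(y)+1,\,r)}\cap W_{\min(j(x)+1,\,j(y))}&\text{otherwise.}
\end{cases}
\]
This function is monotone. We have $j(V_t\cap W_j)=j$ and $t(V_t\cap W_j)=t$. So for $x=W_{j-1}$ the iteration of $f(-,x)$ from $\{0\}$ runs through $V_1\cap W_j,\dots,V_r\cap W_j$ and stops at $W_j$. For $x=W_r$ it stops at $W_r$. Hence $\nu x.\,\mu y.\,f(y,x)=W_r$, and this subspace determines $\gamma$.

The adversary fixes one entry of $\gamma$ per query, row by row. Let $(j,\tau)$ be the next entry when $(y,x)$ is queried. The adversary makes up to two promises.
\begin{itemize}
\item If $x\not\subseteq V_{r-1}$, it picks $v\in x$ with $v_{2r}\ne0$ and promises $\phi_j(v)\ne0$.
\item If $t(y)\ge\tau$, it picks $v\in y$ with $v_{r+t(y)}\ne0$ and promises $\phi_j(v)\ne0$.
\end{itemize}
Consider a promise about a vector whose last nonzero coordinate is $r+t$. Once the earlier entries of row $j$ are fixed, it forbids exactly one value of $\gamma_{j,t}$. There are at most $2r^2$ promises, so every entry has at least two allowed values. The adversary now gives $\gamma_{j,\tau}$ an allowed value.

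We check that this determines the answer. Assume $x\not\subseteq V_{r-1}$, as otherwise the answer is $\{0\}$. Then $j(x)<j$. If $t(y)\ge\tau$, then also $j(y)<j$, and the answer depends only on the rows before $j$. If $t(y)<\tau$, then $y$ and the answer lie in $V_\tau$. In that case the answer depends only on the rows before $j$ and the first $\tau$ entries of row $j$.

After fewer than $r^2$ queries, $\gamma_{r,r}$ is not yet fixed. So $\gamma$ has two different completions that keep all promises.

\emph{Item 3.} For odd $p$ and even $q$, let $f(x):=(\pi_2x_p,\pi_1x_q)$. The inner of the two relevant fixed points is unique. It follows that $\sem f=\top$ if $q>p$, and $\sem f=\bot$ if $p>q$.

The adversary keeps a set $I$, initially $\{1,\dots,\lfloor d/2\rfloor\}$, and allows $p=2i-1$ and $q=2i'$ for all $i,i'\in I$. A query $x$ splits $I$ into four classes according to $(\pi_2x_{2i-1},\pi_1x_{2i})$. The adversary keeps a largest class and answers accordingly. While $|I|\ge2$, both $p<q$ and $p>q$ are possible. \qed

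\subsection{Proof of Lem.~\ref{lem:powerset}}
Identify $L$ with the subsets of $\{1,\dots,n\}$. Put $B=2n$, $C=2B^{d+1}$ and $\lambda=1-1/C$. Let $w_p=B^p$ if $\eta_p=\nu$, and $w_p=-B^p$ if $\eta_p=\mu$. For $v\in[-C,C]^n$ and real $\theta$, let $X(v,\theta)\in L^d$ have components
\[
X_p(v,\theta):=\{j\mid\lambda v_j+w_p\ge\theta\}.
\]
Let $G_i(v)$ be $\sup\{\theta\mid i\in f(X(v,\theta))\}$, clipped to $[-C,C]$, where $\sup\emptyset=-\infty$.

If $v_j\le v'_j+\delta$ for all $j$, with $\delta\ge0$, then $X(v,\theta)\sle X(v',\theta-\lambda\delta)$. So $G$ is monotone and is a $\lambda$-contraction. Let $v^*$ be its fixed point. As $\theta$ varies, $X(v,\theta)$ takes at most $nd+1$ values, so $G(v)$ can be computed in polynomially many steps.

By Thm.~\ref{thm:measure}, there is a valid lower measure $c$ of value $\sem f$ whose entries are distinct singletons $\{j_t\}$. Give the gap between two neighboring positions the weight $2B^g$, where $g$ is the number of partitions that cut there. Let $\psi(t)$ be the total weight of the gaps before $t$, so that $0\le\psi(t)\le C/2$. Put $v_{j_t}=C-\psi(t)$, and $v_j=-C$ for $j\notin\sem f$.

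Suppose $j_s$ lies in the $p$-th component of $\arg_t(c)$. If $\eta_p=\mu$, then $\psi(s)-\psi(t)\le-2B^p$. If $\eta_p=\nu$, then $\psi(s)-\psi(t)\le2(n-1)B^{p-1}$. In both cases $\psi(s)-\psi(t)\le w_p-1$. Therefore
\[
\lambda v_{j_s}+w_p\ge v_{j_s}-1+w_p\ge v_{j_t}.
\]
Thus $\arg_t(c)\sle X(v,v_{j_t})$, and validity gives $G_{j_t}(v)\ge v_{j_t}$. So $v\le G(v)$, and iterating $G$ gives $v\le v^*$. Hence $v^*_j\ge C/2$ for $j\in\sem f$.

Dually, take a valid upper measure $c'$ of value $\sem f$ whose entries are the complements of distinct singletons $\{j_t\}$. Define $\psi$ from its shape. Put $v'_{j_t}=-C+\psi(t)$, and $v'_j=C$ for $j\in\sem f$. If $j_s$ is missing from the $p$-th component of $\arg_t(c')$, the same estimates give $\lambda v'_{j_s}+w_p\le v'_{j_t}$. So $X(v',\theta)\sle\arg_t(c')$ for all $\theta>v'_{j_t}$, and $G(v')\le v'$. Hence $v^*_j\le-C/2$ for $j\notin\sem f$.

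After rescaling the cube, Thm.~\ref{thm:openai} finds $u$ with $\|G(u)-u\|_\infty\le1/4$ in polynomially many steps. Then $\|u-v^*\|_\infty\le C/4$, so $\sem f=\{j\mid u_j>0\}$. \qed

\subsection{Proof of Thm.~\ref{thm:time}}
We keep finite sets $Q_i\subseteq L_i$, initially empty. At the start of each round, let
\[
U:=\{z^\top\mid1\le i\le m,\ z\text{ is the join of a subset of }Q_i\},\qquad
\rup l:=\bigsqcap\{u\in U\mid l\sle u\}.
\]
Each such join is the join of at most $k$ members of $Q_i$, so $|U|\le\sum_i(|Q_i|+1)^k$.

The closure operator $\rup{-}$ equals $\kappa\circ\iota$, where $\iota(l)=\{u\in U\mid l\nsle u\}$ and $\kappa(S)=\bigsqcap(U\setminus S)$. For monotone $g\colon L^d\to L$, write $\rup g$ for $x\mapsto\rup{g(x)}$. By Lems.~\ref{lem:powerset} and~\ref{lem:translate}.2, we can compute $\sem{\rup g}$ deterministically in time polynomial in $|U|$ and $d$. This computation evaluates $g$ only on tuples from $\mathcal M:=\{\rup l\mid l\in L\}$.

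A round has three steps.
\begin{enumerate}
\item Compute $v:=\sem{\rup f}$, evaluating all $m$ components of $f$ at each point requested. Let $O$ be the set of outcomes. The function $f^-_O$ agrees with $f$ at these points, so $\sem{\rup{f^-_O}}=v$.
\item Pass once through $O$, deleting each outcome whose deletion preserves the last equation. By monotonicity in $O$, the remaining set $O'$ is inclusion-minimal with $\sem{\rup{f^-_{O'}}}=v$.
\item For each $(i,x,z)\in O'$, add $z$ to $Q_i$.
\end{enumerate}
We run $hk+1$ rounds and return the meet of the elements $v$.

\emph{Running time.} The set $\mathcal M$ is a lattice of height at most $h$, whose joins are the closures of joins in $L$. For $O''\subseteq O$, the restriction of $\rup{f^-_{O''}}$ to $\mathcal M^d$ is $\low_S$ computed in $\mathcal M$, where $S=\{(x,\rup{z^\bot})\mid(i,x,z)\in O''\}$. Its solution in $\mathcal M$ is $\sem{\rup{f^-_{O''}}}$, by Lem.~\ref{lem:translate}.2 with $\iota=\rup{-}$ and $\kappa$ the inclusion.

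So Cor.~\ref{cor:helly} applies in $\mathcal M$, and minimality gives $|O'|\le h$. Hence $|Q_i|\le h(hk+1)$ and $|U|\le(h+1)^{O(k)}$ throughout. This gives the stated bound.

\emph{Correctness.} Since $f\sle\rup f$, every round has $\sem f\sle v$. It remains to show that equality holds in some round.

By Thm.~\ref{thm:measure}, there is a valid upper measure $c^*$ of value $\sem f$ with at most $h$ entries, each of the form $z_t^\top$ with $z_t\in L_{i_t}$. At the start of a round, put
\[
\beta_t:=\bigsqcup\{z\in Q_{i_t}\mid z\sle z_t\}.
\]
Let $c$ be the upper measure with the shape of $c^*$ and entries $\beta_t^\top\in U$. Each entry of $c$ is below the corresponding entry of $c^*$.

Suppose no outcome in $O'$ hits $c$. Then $c$ is valid for $f^-_{O'}$. Its entries lie in $U$, so it is also valid for $\rup{f^-_{O'}}$. Soundness gives $v\sle\val(c)\sle\val(c^*)=\sem f$.

Otherwise some $(i,x,z)\in O'$ hits $c$ at a position $t$. Then $i=i_t$ and $z\nsle\beta_t$. Moreover $x\sle\arg_t(c)\sle\arg_t(c^*)$, so $z=\pi_if(x)\sle z_t$. Thus Step~3 strictly increases $\beta_t$. This can happen in at most $hk$ rounds, so some round has $v=\sem f$. \qed

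\end{document}
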